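\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\diam{\mathrm{diam}}
\def\dom{\mathrm{dom}\,}
\def\mcE{\mathcal{E}}
\DeclareMathOperator{\osc}{osc}

\numberwithin{equation}{section}

\begin{document}
\title[Equivalence of Besov spaces: a short proof]{A short proof of the equivalence of Besov spaces on p.c.f. self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao and Qiu proved that on a p.c.f. self-similar set the heat Besov space $B^{p,q}_\sigma(K)$ equals the Lipschitz-Besov space $\Lambda^{p,q}_\sigma(K)$ whenever $1<p<\infty$, $1\leq q\leq\infty$ and $\sigma$ lies below a critical curve determined by the harmonic functions. We give a short proof of their theorem, based on approximation by continuous piecewise harmonic functions. One argument covers all the parameters, and it needs neither interpolation spaces nor heat kernel estimates.
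\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
This paper is concerned with two ways of measuring the smoothness of a function on a post-critically finite (p.c.f.) self-similar set $K$. Equip $K$ with the effective resistance metric $R$ and the $d_H$-regular self-similar measure $\mu$, and put $d_W=1+d_H$. The first way uses the semigroup $P_t$ generated by the Neumann Laplacian $\Delta_N$. It leads to the heat Besov space $B^{p,q}_\sigma(K)$, which consists of those $f\in L^p(K)$ with
\[\Big(\int_0^\infty\big(t^{-\sigma/2}\|(t\Delta_N)^kP_tf\|_p\big)^q\,\frac{dt}{t}\Big)^{1/q}<\infty,\]
where $k>\sigma/2$ is an integer. The second way uses the modulus of continuity
\[I_p(f,t)=\Big(t^{-d_H}\int_K\int_{B_t(x)}|f(x)-f(y)|^p\,d\mu(y)d\mu(x)\Big)^{1/p}.\]
It leads to the Lipschitz-Besov space $\Lambda^{p,q}_\sigma(K)$, which consists of those $f\in L^p(K)$ with
\[\Big(\int_0^1\big(t^{-\sigma d_W/2}I_p(f,t)\big)^q\,\frac{dt}{t}\Big)^{1/q}<\infty.\]

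It is natural to ask for which parameters
\begin{equation}\label{eqn11}
B^{p,q}_\sigma(K)=\Lambda^{p,q}_\sigma(K).
\end{equation}
On metric measure spaces with suitable heat kernel bounds, the case $p=q=2$, $0<\sigma<1$ is due to Hu and Z\"ahle \cite{HZ}. Grigor'yan and Liu \cite{GL} treated $1<p,q<\infty$, with $\sigma$ restricted by the H\"older exponent of the heat kernel, and J. Cao and Grigor'yan \cite{CG} enlarged the range when the bounds are Gaussian. For p.c.f. self-similar sets, S. Cao and Qiu \cite{CQ} discovered that the answer is governed by the space $\mathcal H_0$ of harmonic functions, through the critical curve
\[\mathscr C(p)=\sup\big\{\sigma>0:\mathcal H_0\subset\Lambda^{p,\infty}_\sigma(K)\big\}.\]
Our purpose is to give a simpler proof of their main theorem.

\begin{theorem}[Cao and Qiu \cite{CQ}]\label{thm11}
Let $1<p<\infty$, $1\leq q\leq\infty$ and $0<\sigma<\mathscr C(p)$. Then the spaces $B^{p,q}_\sigma(K)$ and $\Lambda^{p,q}_\sigma(K)$ coincide, and their norms are equivalent.
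\end{theorem}

We refer to \cite{CQ} for the sharpness of this range, the shape of $\mathscr C$, and examples with $\mathscr C(p)>1$.

The proof in \cite{CQ} cuts the parameter region along the line $\sigma=2d_H/(pd_W)$. Below the line it uses a Haar expansion, together with projections onto discontinuous piecewise harmonic functions. Above the line it uses a tent function expansion, graph Laplacians and a duality between Besov spaces. The line itself is reached by real interpolation. The embedding $\Lambda^{p,q}_\sigma(K)\subset B^{p,q}_\sigma(K)$ requires a further construction, of approximants in the domain of $\Delta_N$.

We replace all this by a cycle of three inequalities. Write $Q_t=t^{d_W}\Delta_NP_{t^{d_W}}$, and let $E_p(f,t)$ be the $L^p$ distance from $f$ to the continuous functions that are harmonic in each cell of size $t$. For a constant $c>0$, any $0<\alpha<\mathscr C(p)d_W/2$ and all $0<t\leq1$, we show that
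\begin{align}
\|Q_tf\|_p&\lesssim I_p(f,2t),\label{eqn12}\\
E_p(f,t)&\lesssim\|Q_tf\|_p+\int_0^1\|Q_{\theta t}f\|_p\,\frac{d\theta}{\theta},\label{eqn13}\\
I_p(f,ct)&\lesssim\sum_{j=0}^\infty2^{-j\alpha}E_p(f,2^jt).\label{eqn14}
\end{align}
The theorem then follows from Minkowski's inequality. Two observations keep the argument short. First, for piecewise harmonic functions $I_p$ can be traded for a sum of oscillations over cells. This sum splits exactly under self-similarity, so the junction points need no separate estimate. Second, a piecewise harmonic function need not be smoothed before $Q_t$ is applied to it. We move $Q_t$ onto a test function, and then the lemma behind \eqref{eqn13}, used with the dual exponent, also gives \eqref{eqn12}.

Several ingredients come from earlier work. Deriving embeddings from a Jackson and a Bernstein inequality is a classical scheme \cite[Chapter 7]{DL}. Splines on fractals and their approximation properties were studied by Strichartz and Usher \cite{SU}, and piecewise harmonic functions were used to describe function spaces in \cite{S,Kab,CQ}. Relatives of our Lemmas \ref{lemma33} and \ref{lemma34} appear in Section 6.2 and Lemma 4.7 (c) of \cite{CQ}, and the energy is used there as a dual pairing, for the opposite embedding. The approximant in Lemma \ref{lemma41} is of Cl\'ement type \cite{Cl}; see \cite{BC} for a related construction on the Vicsek set. No result of these works is used in our proofs, which rely only on the standard facts stated in Section 2.

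The paper is organized as follows. Section 2 fixes the setting. Section 3 contains three lemmas on piecewise harmonic functions. We prove \eqref{eqn12} in Section 4, and \eqref{eqn13}, \eqref{eqn14} and Theorem \ref{thm11} in Section 5.

Everywhere below, $1<p<\infty$, $p'=p/(p-1)$, and $\|\cdot\|_p$ is the norm of $L^p(K,\mu)$. The notation $a\lesssim b$ means $a\leq Cb$, where $C$ may depend on the structure of $K$ and on the exponents, but not on functions, points, cells or scales. Two-sided bounds are written $a\asymp b$. Functions are real valued; the complex case follows by taking real and imaginary parts.

\section{Preliminary}
Our setting is that of \cite{CQ}. Let $K$ be a connected p.c.f. self-similar set, generated by contractions $F_1,\dots,F_N$, with boundary $V_0$. Fix a regular harmonic structure with weights $0<r_i<1$, and let $(\mcE,\dom\mcE)$ be its energy form, so that $\dom\mcE\subset C(K)$. We write $\mcE(f)=\mcE(f,f)$. The resistance metric $R$ is normalized by $\diam K=1$, and $B_t(x)$ is its open ball. The number $d_H$ solves $\sum_ir_i^{d_H}=1$, and $\mu$ is the self-similar probability measure with weights $r_i^{d_H}$.

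For a word $w=w_1\cdots w_m$, put
\[F_w=F_{w_1}\circ\cdots\circ F_{w_m},\quad K_w=F_wK,\quad r_w=r_{w_1}\cdots r_{w_m},\quad\mu_w=r_w^{d_H},\]
and $w^*=w_1\cdots w_{m-1}$. For the empty word, $F_\emptyset$ is the identity and $r_\emptyset=1$. The cells of size $t$ are indexed by
\[\Omega_t=\{w\neq\emptyset:r_w<t\leq r_{w^*}\}\quad\text{for }0<t\leq1,\qquad\Omega_t=\{\emptyset\}\quad\text{for }t>1,\]
and their vertices form the set $V_{\Omega_t}=\bigcup_{w\in\Omega_t}F_wV_0$. Note that $r_w\asymp t$ for $w\in\Omega_t$ and $t\leq1$, and that $r_w\mu_w=r_w^{d_W}$.

\subsection{The Laplacian and harmonic functions}
A function $h\in\dom\mcE$ is \emph{harmonic} if $\mcE(h,\varphi)=0$ for all $\varphi\in\dom\mcE$ vanishing on $V_0$. The following facts can be found in \cite[Chapters 1--3 and Section 4.2]{Ki}.\vspace{0.2cm}

\noindent(F1). The cells $K_w$, $w\in\Omega_t$, cover $K$, and two distinct ones satisfy $K_w\cap K_v\subset F_wV_0\cap F_vV_0$, a finite set of measure zero. We have $\diam K_w\leq r_w$ and $\int_{K_w}f\,d\mu=\mu_w\int_Kf\circ F_w\,d\mu$. Also, $\mu(B_t(x))\asymp t^{d_H}$ for $t\leq1$, so the upper bound holds for all $t>0$.\vspace{0.1cm}

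\noindent(F2). A continuous $f$ belongs to $\dom\mcE$ if and only if $f\circ F_w\in\dom\mcE$ for all $w\in\Omega_t$. For $f,g\in\dom\mcE$ and $x,y\in K$,
\[\mcE(f,g)=\sum_{w\in\Omega_t}r_w^{-1}\mcE(f\circ F_w,g\circ F_w),\qquad|f(x)-f(y)|^2\leq R(x,y)\mcE(f).\]

\noindent(F3). We have $2\leq\#V_0<\infty$, and each function on $V_0$ has a unique harmonic extension. If $h\in\mathcal H_0$, then $h\circ F_w\in\mathcal H_0$ for every word $w$, and $\max_K|h|=\max_{V_0}|h|$. The energy vanishes exactly on the constants.\vspace{0.2cm}

Write $\osc_Af=\sup_Af-\inf_Af$. Since $\mathcal H_0$ has finite dimension, any two seminorms on it with the same kernel are equivalent. Thus
\begin{equation}\label{eqn21}
\mcE(h)^{1/2}\asymp\osc_Kh\asymp\Big(\int_K\int_K|h(x)-h(y)|^p\,d\mu(y)d\mu(x)\Big)^{1/p}\lesssim\|h\|_1,\quad\forall h\in\mathcal H_0.
\end{equation}

The Neumann Laplacian $\Delta_N$ is the self-adjoint operator on $L^2(K)$ associated with the Dirichlet form $(\mcE,\dom\mcE)$. Every $u$ in its domain $\dom\Delta_N\subset\dom\mcE$ satisfies
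\begin{equation}\label{eqn22}
\mcE(u,\varphi)=-\int_K\varphi\,\Delta_Nu\,d\mu,\quad\forall\varphi\in\dom\mcE.
\end{equation}
The operators $P_t=e^{t\Delta_N}$ form a symmetric Markov semigroup, and $P_t$ maps $L^2(K)$ into $\dom\Delta_N$. We use one general theorem on such semigroups, due to Stein \cite[Chapter III]{St}; see also \cite[Theorems 1.4.1 and 1.4.2]{Da}.\vspace{0.2cm}

\noindent(F4). For each $1<p<\infty$, $P_t$ acts on $L^p(K)$ as a strongly continuous, bounded analytic semigroup of contractions. In particular, $\frac{d}{dt}P_tf=\Delta_NP_tf$ in $L^p(K)$ for $t>0$, and the operators $Q_t=t^{d_W}\Delta_NP_{t^{d_W}}$ satisfy $\|Q_tf\|_p\lesssim\|f\|_p$ for all $t>0$.

\subsection{Besov spaces on $K$}
The norm of $B^{p,q}_\sigma(K)$ or $\Lambda^{p,q}_\sigma(K)$ is $\|f\|_p$ plus the corresponding expression in Section 1, with a supremum in place of the integral when $q=\infty$. Different integers $k>\sigma/2$ give equivalent norms on $B^{p,q}_\sigma(K)$ (see \cite{GL} or \cite[Chapter 6]{Ha}). We will only meet $\sigma<2$, so we take $k=1$.

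Put $\gamma=\sigma d_W/2$. For a nonnegative function $\phi$ of the variable $t>0$, write
\[[\phi]=\big\|t^{-\gamma}\phi(t)\big\|_{L^q((0,\infty),\,dt/t)}.\]
Then
\begin{equation}\label{eqn23}
[\phi(\lambda t)]=\lambda^\gamma[\phi(t)]\quad\text{for all }\lambda>0,\qquad\text{and}\qquad[1_{(1,\infty)}]<\infty.
\end{equation}
By (F1), $I_p(\cdot,t)$ is a seminorm with
\begin{equation}\label{eqn24}
I_p(f,t)\lesssim\|f\|_p,\quad\forall t>0.
\end{equation}
Substituting $t^{d_W}$ for $t$ in the first norm, and using \eqref{eqn24} for $t>1$ in the second, we obtain
\begin{equation}\label{eqn25}
\|f\|_{B^{p,q}_\sigma(K)}\asymp\|f\|_p+\big[\|Q_tf\|_p\big],\qquad\|f\|_{\Lambda^{p,q}_\sigma(K)}\asymp\|f\|_p+\big[I_p(f,t)\big].
\end{equation}

\section{Piecewise harmonic functions}
In this section, we collect the estimates on which both embeddings rest.

\begin{definition}\label{def31}
(a). For $0<t\leq1$, let $S_t=\{h\in C(K):h\circ F_w\in\mathcal H_0,\ \forall w\in\Omega_t\}$.

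(b). For $t>0$ and $f\in C(K)$, let $\omega_tf=\sum_{w\in\Omega_t}(\osc_{K_w}f)1_{K_w}$, and
\[O_p(f,t)=\|\omega_tf\|_p=\Big(\sum_{w\in\Omega_t}\mu_w(\osc_{K_w}f)^p\Big)^{1/p}.\]
\end{definition}

Each $O_p(\cdot,t)$ is a seminorm. By (F1)--(F3), we have $\mathcal H_0\subset S_s\subset S_t\subset\dom\mcE$ for $t\leq s\leq1$, and every function on $V_{\Omega_t}$ extends uniquely to an element of $S_t$. We write $\Pi_tu$ for the element of $S_t$ that agrees with $u$ on $V_{\Omega_t}$. By (F2),
\begin{equation}\label{eqn31}
\mcE(h,\varphi)=0\quad\text{if }h\in S_t,\ \varphi\in\dom\mcE\text{ and }\varphi|_{V_{\Omega_t}}=0.
\end{equation}

\subsection{Oscillations on cells}
We first compare $O_p$ with $I_p$ and with the energy.

\begin{lemma}\label{lemma32}
There is a constant $c>0$ such that the following hold for all $0<t\leq1$.

(a). $I_p(f,ct)\lesssim O_p(f,t)$ for $f\in C(K)$.

(b). $O_p(h,t)\lesssim I_p(h,t)$ for $h\in S_t$.

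(c). $|\mcE(h,g)|\lesssim t^{-d_W}O_p(h,t)\|g\|_{p'}$ for $h,g\in S_t$.
\end{lemma}
\begin{proof}
All cells in this proof are indexed by $\Omega_t$.

(a). We recall why disjoint cells are far apart. Given a cell $K_w$, let $\psi\in S_t$ be $1$ on $F_wV_0$ and $0$ on the rest of $V_{\Omega_t}$. Then $\psi=1$ on $K_w$, and $\psi=0$ on every cell disjoint from $K_w$. The cells meeting $K_w$ lie in a ball of radius $2t$ and have measure $\asymp t^{d_H}$, so their number is bounded. By (F2) and \eqref{eqn21}, $\mcE(\psi)\leq(ct)^{-1}$ for a constant $c>0$. By (F2) again, every cell disjoint from $K_w$ is at distance at least $ct$ from it.

Hence, if $R(x,y)<ct$, then $x$ and $y$ lie in cells with a common point, and so
\[|f(x)-f(y)|\leq\omega_tf(x)+\omega_tf(y).\]
Integrate the $p$-th power over these pairs $(x,y)$, and use $\mu(B_{ct}(x))\lesssim t^{d_H}$.

(b). Apply \eqref{eqn21} to $h\circ F_w$. Since $K_w\subset B_t(x)$ for $x\in K_w$, we get
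\[\mu_w(\osc_{K_w}h)^p\lesssim t^{-d_H}\int_{K_w}\int_{B_t(x)}|h(x)-h(y)|^p\,d\mu(y)d\mu(x).\]
Now sum over $w$.

(c). By the Cauchy-Schwarz inequality and \eqref{eqn21},
\[r_w^{-1}|\mcE(h\circ F_w,g\circ F_w)|\lesssim r_w^{-1}(\osc_{K_w}h)\|g\circ F_w\|_1=r_w^{-d_W}\int_{K_w}(\omega_th)|g|\,d\mu.\]
Sum over $w$ and apply H\"older's inequality.
\end{proof}

\subsection{A Jackson inequality}
The Laplacian controls the error made by $\Pi_t$.

\begin{lemma}\label{lemma33}
If $u\in\dom\Delta_N$ and $0<t\leq1$, then $\|u-\Pi_tu\|_p\leq t^{d_W}\|\Delta_Nu\|_p$.
\end{lemma}
\begin{proof}
Fix $w\in\Omega_t$ and let $\varphi=(u-\Pi_tu)1_{K_w}$. This function vanishes on $V_{\Omega_t}$, so it is continuous by (F1) and belongs to $\dom\mcE$ by (F2). By (F2) and \eqref{eqn31}, $\mcE(\varphi)=\mcE(u-\Pi_tu,\varphi)=\mcE(u,\varphi)$. As $\varphi$ has a zero in $K_w$ and $\diam K_w\leq r_w$, (F2) and \eqref{eqn22} give
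\[\|\varphi\|_\infty^2\leq r_w\mcE(\varphi)\leq r_w\|\varphi\|_\infty\int_{K_w}|\Delta_Nu|\,d\mu.\]
By H\"older's inequality, $\|\varphi\|_p\leq\mu_w^{1/p}\|\varphi\|_\infty\leq r_w\mu_w\|\Delta_Nu\|_{L^p(K_w)}$. Since $r_w\mu_w\leq t^{d_W}$, the lemma follows by summing $p$-th powers over $w$.
\end{proof}

\subsection{A Bernstein inequality and the critical curve}
The definition of $\mathscr C$ is used only in the next lemma.

\begin{lemma}\label{lemma34}
(a). Let $0<\alpha<\mathscr C(p)d_W/2$. Then
\[O_p(h,t)\lesssim(t/s)^\alpha\|h\|_p,\quad\forall\,0<t\leq s\leq1,\ h\in S_s.\]

(b). We have $\mathscr C(p)\leq2$.
\end{lemma}
\begin{proof}
(a). We start with harmonic functions, and claim that
\begin{equation}\label{eqn32}
O_p(h,t)\lesssim t^\alpha\|h\|_p,\quad\forall t>0,\ h\in\mathcal H_0.
\end{equation}
For $t\leq1$, the definition of $\mathscr C(p)$, applied to a basis of $\mathcal H_0$, gives $I_p(h,t)\lesssim t^\alpha\|h\|_p$, and we use Lemma \ref{lemma32} (b). For $t>1$, we have $O_p(h,t)=\osc_Kh$, and we use \eqref{eqn21}.

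Now let $h\in S_s$ and $t\leq s$. The words in $\Omega_t$ are exactly the concatenations $vw$ with $v\in\Omega_s$ and $w\in\Omega_{t/r_v}$. Each $h\circ F_v$ is harmonic and $r_v\asymp s$, so \eqref{eqn32} yields
\[O_p(h,t)^p=\sum_{v\in\Omega_s}\mu_vO_p(h\circ F_v,t/r_v)^p\lesssim(t/s)^{\alpha p}\sum_{v\in\Omega_s}\mu_v\|h\circ F_v\|_p^p=(t/s)^{\alpha p}\|h\|_p^p.\]

(b). Take a nonconstant $h\in\mathcal H_0$ and any $\alpha$ as in (a). By Lemma \ref{lemma32} (c) and \eqref{eqn32}, we have $0<\mcE(h)\lesssim t^{\alpha-d_W}\|h\|_p\|h\|_{p'}$ for all $t\leq1$. This forces $\alpha\leq d_W$.
\end{proof}

\section{Embedding $\Lambda^{p,q}_\sigma(K)$ into $B^{p,q}_\sigma(K)$}
In this section, we prove \eqref{eqn12}. We first approximate $f$ by an element of $S_t$ with small oscillation.

\begin{lemma}\label{lemma41}
For $f\in L^p(K)$ and $0<t\leq1$, there is $h\in S_t$ such that
\[\|f-h\|_p+O_p(h,t)\lesssim I_p(f,2t).\]
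\end{lemma}
\begin{proof}
Define $h\in S_t$ by letting $h(z)$ be the mean of $f$ over $B_t(z)$, for each $z\in V_{\Omega_t}$. Let $w\in\Omega_t$ and $x\in K_w$. For $z\in F_wV_0$ we have $B_t(z)\subset B_{2t}(x)$. So the maximum principle in (F3) and Jensen's inequality give
\[\max_{z\in K_w}|h(z)-f(x)|^p=\max_{z\in F_wV_0}|h(z)-f(x)|^p\lesssim t^{-d_H}\int_{B_{2t}(x)}|f(y)-f(x)|^p\,d\mu(y).\]
The left side is at least $|h(x)-f(x)|^p$, and also at least $(\frac12\osc_{K_w}h)^p$. Integrating in $x$ over $K$ proves the lemma.
\end{proof}

\begin{proposition}\label{prop42}
Inequality \eqref{eqn12} holds for $f\in L^p(K)$ and $0<t\leq1$. Consequently, $\|f\|_{B^{p,q}_\sigma(K)}\lesssim\|f\|_{\Lambda^{p,q}_\sigma(K)}$ for $1\leq q\leq\infty$ and $0<\sigma<2$.
\end{proposition}
\begin{proof}
Take $h$ from Lemma \ref{lemma41}. Let $g$ be a bounded function with $\|g\|_{p'}\leq1$, and put $u=P_{t^{d_W}}g\in\dom\Delta_N$. Lemma \ref{lemma33} and (F4), both with the exponent $p'$, show that
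\[\|\Pi_tu\|_{p'}\leq\|u\|_{p'}+\|Q_tg\|_{p'}\lesssim1.\]
By the symmetry of $Q_t$, \eqref{eqn22}, \eqref{eqn31} and Lemma \ref{lemma32} (c),
\[\Big|\int_Kg\,Q_th\,d\mu\Big|=\Big|\int_Kh\,Q_tg\,d\mu\Big|=t^{d_W}|\mcE(h,u)|=t^{d_W}|\mcE(h,\Pi_tu)|\lesssim O_p(h,t).\]
Taking the supremum over $g$, we get $\|Q_th\|_p\lesssim O_p(h,t)$. Hence, by (F4) and Lemma \ref{lemma41},
\[\|Q_tf\|_p\lesssim\|f-h\|_p+O_p(h,t)\lesssim I_p(f,2t),\]
which is \eqref{eqn12}. For $t>1$ we have $\|Q_tf\|_p\lesssim\|f\|_p$. The estimate of the norms now follows from \eqref{eqn23} and \eqref{eqn25}.
\end{proof}

\section{Embedding $B^{p,q}_\sigma(K)$ into $\Lambda^{p,q}_\sigma(K)$}
In this section, we pass from $Q_t$ to $I_p$ by way of best approximation. Set $S_t=\{0\}$ for $t>1$, and define
\[E_p(f,t)=\min_{h\in S_t}\|f-h\|_p,\quad t>0.\]
The minimum is attained because $S_t$ has finite dimension. The function $E_p(f,t)$ is nondecreasing in $t$, and equals $\|f\|_p$ for $t>1$.

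\begin{lemma}\label{lemma51}
Let $f\in L^p(K)$.

(a). Inequality \eqref{eqn13} holds for $0<t\leq1$.

(b). If $0<\alpha<\mathscr C(p)d_W/2$ and $c$ is as in Lemma \ref{lemma32}, then \eqref{eqn14} holds for all $t>0$.
\end{lemma}
\begin{proof}
(a). For bounded $f$, Lemma \ref{lemma33} gives $E_p(P_{t^{d_W}}f,t)\leq\|Q_tf\|_p$. Both sides are continuous in $f\in L^p(K)$, so this holds for every $f\in L^p(K)$. It remains to add the bound
\[\|f-P_{t^{d_W}}f\|_p\leq\int_0^{t^{d_W}}\|\Delta_NP_\tau f\|_p\,d\tau=d_W\int_0^1\|Q_{\theta t}f\|_p\,\frac{d\theta}{\theta},\]
which follows from (F4).

(b). For $t>1$, use \eqref{eqn24}. For $t\leq1$, let $h_j\in S_{2^jt}$ be a best approximation to $f$, for $j\geq0$. Then $h_j=0$ as soon as $2^jt>1$, so $h_0=\sum_{j\geq0}(h_j-h_{j+1})$ is a finite sum. Its $j$-th term lies in $S_{2^jt}$ and has $L^p$ norm at most $2E_p(f,2^{j+1}t)$. By \eqref{eqn24}, Lemma \ref{lemma32} (a), and Lemma \ref{lemma34} (a) with $s=2^jt\leq1$,
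\[I_p(f,ct)\lesssim\|f-h_0\|_p+O_p(h_0,t)\lesssim E_p(f,t)+\sum_{j=0}^\infty2^{-j\alpha}E_p(f,2^{j+1}t).\qedhere\]
\end{proof}

\begin{proposition}\label{prop52}
If $1\leq q\leq\infty$ and $0<\sigma<\mathscr C(p)$, then $\|f\|_{\Lambda^{p,q}_\sigma(K)}\lesssim\|f\|_{B^{p,q}_\sigma(K)}$ for all $f\in L^p(K)$.
\end{proposition}
\begin{proof}
We have $\sigma<2$ by Lemma \ref{lemma34} (b), so \eqref{eqn25} applies. Recall that $\gamma=\sigma d_W/2$, and choose $\alpha$ with $\gamma<\alpha<\mathscr C(p)d_W/2$. Applying Minkowski's inequality and \eqref{eqn23} to the two parts of Lemma \ref{lemma51}, we get
\begin{align*}
\big[E_p(f,t)\big]&\lesssim\|f\|_p+\Big(1+\int_0^1\theta^\gamma\,\frac{d\theta}{\theta}\Big)\big[\|Q_tf\|_p\big],\\
\big[I_p(f,t)\big]&\lesssim\Big(\sum_{j=0}^\infty2^{-j(\alpha-\gamma)}\Big)\big[E_p(f,t)\big].
\end{align*}
The integral and the series converge because $0<\gamma<\alpha$. The proposition now follows from \eqref{eqn25}.
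\end{proof}

\noindent\textit{Proof of Theorem \ref{thm11}.} Since $\sigma<\mathscr C(p)\leq2$, Propositions \ref{prop42} and \ref{prop52} both apply. Together they show that the two norms, finite or not, are comparable for every $f\in L^p(K)$.\hfill$\square$\vspace{0.2cm}

\noindent\textbf{Remark.} The proof also shows that, in the range of Theorem \ref{thm11}, both norms are equivalent to $\|f\|_p+[E_p(f,t)]$. Thus the common space in \eqref{eqn11} is the approximation space of the continuous piecewise harmonic functions.

\end{document}
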